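\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\be}{\mathbf{e}}

\title{Locally Private Heavy Hitters and Distribution Estimation:\\ Optimal Rates and the Cost of Private Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study heavy hitter (frequency) estimation and distribution estimation over $k$ symbols, when each of $n$ users sends an $\ell$-bit, $\eps$-locally differentially private message. Acharya and Sun showed, for $\eps=O(1)$, that short messages require public randomness in the first problem but not in the second. We determine the public-coin minimax $\ell_\infty$ risk of both problems, up to universal constants, for all $n,k,\eps,\ell$, apart from at most one value of $\ell$ for heavy hitters when $e^\eps>k$. The heavy hitter rate contains a new term, $(e^{-\eps}\ln k)^{1/4}/\sqrt n$. For distribution estimation, private coins attain the optimal rate in every regime. For heavy hitters with $2^\ell\le k/2$, they force an error of $\Omega(2^{-\ell/2})$, where the known bound was $\Omega(2^{-\ell})$, and the new exponent is optimal. As a result, for $\eps\le1$, optimal private-coin heavy hitter estimation takes $\log\min\{k,n\eps^2\}$ bits, up to an additive doubly logarithmic term. For polynomially large alphabets we find this number up to an additive constant.
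\end{abstract}

\section{Introduction}

A server often needs the histogram of data held by users who do not trust it. Under local differential privacy (LDP), an idea that goes back to Warner~\cite{Warner}, each user randomizes their symbol before reporting it. The accuracy of the histogram then depends on three resources: the privacy budget, the length of the reports, and the randomness that the users share with the server.

Acharya and Sun~\cite{AS} found that the third resource separates two similar tasks. Without shared randomness, one bit per user is enough to learn the distribution from which the data were drawn, but not to learn the frequencies in an arbitrary dataset. Their optimality results concern $\eps=O(1)$, and even there they leave a wide gap in the number of bits that the second task needs. We give a quantitative form of this separation at all privacy levels.

\subsection{Notations and Set-up}

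There are $n\ge1$ users, and user $i$ holds $X_i\in[k]$, where $k\ge2$. Fix $\eps>0$ and an integer $\ell\ge1$. In a scheme with $s$ \emph{public bits}, everyone sees a random variable $U$ that is independent of the data and takes at most $2^s$ values. Given $U=u$, the users act independently. User $i$ sends $Y_i\in\{0,1\}^\ell$ through a channel $W_{i,u}$ satisfying
\[
W_{i,u}(x,y)\le e^\eps\,W_{i,u}(x',y)\qquad\text{for all }x,x',y.
\]
The referee outputs $\hat p=\hat p(U,Y^n)\in\RR^k$. \emph{Private-coin} schemes have $s=0$, and \emph{public-coin} schemes have $s=\infty$. A private-coin scheme is \emph{symmetric} if all users have the same channel.

Throughout, $\|\cdot\|$ is the $\ell_\infty$ norm, $\be_x$ is a standard basis vector, $\log$ is to base $2$, and
\[
L:=\ln k.
\]
The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants.

\medskip\noindent\textbf{1. Heavy Hitter Estimation.} The dataset is arbitrary, and the minimax risk is
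\[
r(\ell,s):=\inf_{\text{schemes}}\ \max_{X^n\in[k]^n}\ \EE\Big\|\hat p-\frac1n\sum_{i}\be_{X_i}\Big\|.
\]

\noindent\textbf{2. Distribution Estimation.} The $X_i$ are i.i.d.\ from an unknown $p$, and the minimax risk is
\[
r_{\rm D}(\ell,s):=\inf_{\text{schemes}}\ \sup_p\ \EE\|\hat p-p\|.
\]

\subsection{Prior Work}

For $\eps=O(1)$, Acharya and Sun~\cite[Theorem 1]{AS} gave a one-bit private-coin scheme for distribution estimation. It has optimal $\ell_1$ risk, and its $\ell_\infty$ risk is $O(\sqrt{L/(n\eps^2)})$. Chen, Kairouz and \"Ozg\"ur~\cite{CKO} obtained the large-sample $\ell_1$ and $\ell_2$ rates for all $\eps$ and $\ell$, and Nam, Tan and Lee~\cite{NTL} found the exact asymptotic $\ell_2$ constant for one bit. Canonne and Gentle~\cite{CG} gave $\ell_\infty$ bounds for $O(\log k)$-bit messages that match up to a factor $\log n$.

For heavy hitters and $\eps=O(1)$, Bassily and Smith~\cite{BS} showed that the optimal risk is $\Theta(\sqrt{L/(n\eps^2)})$, and that one bit attains it with public coins. Hadamard Response~\cite{ASZ} attains it with private coins and $\log k+2$ bits~\cite[Theorem 3]{AS}. The best private-coin lower bound that we know of is~\cite[Theorem 4]{AS}:
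\begin{equation}\label{eq:old}
r(\ell,0)\ge\frac1{2^{\ell+2}+4}\qquad\text{if }\ell<\log k-2\text{ and }n>12(2^\ell+1)^2.
\end{equation}
For large $k$, it shows that optimal schemes need about $\frac12\log(n\eps^2/L)$ bits.

For $\eps>1$, the public-coin scheme of~\cite{CKO} has heavy hitter risk $O(\sqrt{L/(n\min\{\eps,\ell\})})$. Huang, Qiu, Yi and Cormode~\cite{HQYC} achieved $O(\sqrt{L/(ne^{\eps/2})}+L/n)$ with $O(\eps)$ bits in expectation. Canonne and Gentle~\cite{CG} gave a lower bound of order $\sqrt{L/(ne^\eps)}+L/(n\eps)$. The arXiv version of their paper also states that Projective Geometry Response matches it, up to a factor $\log n$ in the second term. Theorem~\ref{thm:lower} shows that no heavy hitter scheme can do so when $L\ll e^\eps\le k$ and $n$ is large. The additional error comes from the users who hold the symbol being estimated. It is $O(n^{-1/2})$, so it does not affect their statement on distribution estimation.

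\subsection{Our Results and Techniques}

Our rates are expressed through the function
\[
\varphi(t):=\frac{L}{n\ln\big(1+\sqrt{tL/n}\big)},\qquad t>0.
\]
It is decreasing. Since $\ln(1+v)$ is concave and lies between $v/(1+v)$ and $v$,
\begin{equation}\label{eq:phi}
\varphi(t/2)\le\sqrt2\,\varphi(t),\qquad \sqrt{\frac L{nt}}\le\varphi(t)\le\sqrt{\frac L{nt}}+\frac Ln .
\end{equation}
For $\eps\le1$ put $b_0=b=\eps^2$. For $\eps>1$ put
\[
b_0:=\min\{2^\ell,e^\eps\},\qquad b:=\min\big\{2^\ell,e^\eps,\sqrt{e^\eps L}\big\}.
\]
Finally, let
\[
R:=\begin{cases}
\min\big\{1,\ \varphi(b),\ ke^{-\eps},\ \sqrt{ke^{-\eps}/n}\big\}&\text{if $2^\ell\ge k$ and $e^\eps>k$},\\[2pt]
\min\{1,\ \varphi(b)\}&\text{otherwise.}
\end{cases}
\]

\noindent\textbf{Heavy Hitters with Public Coins.} Theorems~\ref{thm:upper} and~\ref{thm:lower} show that
\[
r(\ell,\infty)\asymp R
\]
for all parameters outside the window $2k/3<2^\ell<k<e^\eps$, where we prove only the upper bound. For example, if $1<\eps\le L$ and $n\ge bL$, then
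\[
r(\ell,\infty)\asymp\frac1{\sqrt n}\left(\sqrt{\frac{\ln k}{2^\ell}}+\sqrt{\frac{\ln k}{e^\eps}}+\Big(\frac{\ln k}{e^\eps}\Big)^{1/4}\right).
\]
The fourth root reflects a conflict. A channel must be informative to pick a heavy symbol out of $k$ candidates. An informative LDP channel must sometimes erase its input, and erasures blur the count of the heavy symbol. A resampling argument combines these two effects at every sample size.

\medskip\noindent\textbf{Distribution Estimation.} Theorem~\ref{thm:dist} extends the one-bit result of~\cite{AS}, in $\ell_\infty$, to all $n,k,\eps,\ell$:
\[
r_{\rm D}(\ell,0)\asymp r_{\rm D}(\ell,\infty)\asymp\min\{1,\ \varphi(b_0)+n^{-1/2}\}.
\]

\noindent\textbf{Heavy Hitters with Few Public Coins.} Let $m=2^{\ell+s}\le k/2$. Theorems~\ref{thm:lower}, \ref{thm:comm} and~\ref{thm:few} give
\begin{equation}\label{eq:summary}
R+\min\Big\{1,\sqrt{\frac{L}{m\ln(2+m/L)}}\Big\}\ \lesssim\ r(\ell,s)\ \lesssim\ R+\sqrt{\frac Lm}+\frac Ln .
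\end{equation}
The term $L/n$ is not needed if $\eps\le1$ or $n\ge bL$. Thus the bound $2^{-\ell}$ in~\eqref{eq:old} becomes $2^{-\ell/2}$, and a public bit reduces this term as much as a transmitted bit does. Corollary~\ref{cor:bits} turns this into the number of bits needed for optimal risk.

For $\eps\le1$, $s=0$ and $k\le m^{O(1)}$, we show that the lower bound in~\eqref{eq:summary} is tight. In general we do not close the factor $\sqrt{\ln(2+m/L)}$. Proposition~\ref{prop:gap} shows that it is the gap in a long-standing open problem, the approximate rank of the identity matrix. Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|c|c|c|}\hline
Randomness&Distribution estimation&Heavy hitter estimation\\\hline
Private&$\sqrt{\frac L{nb_0}}+\frac1{\sqrt n}$&$\sqrt{\frac L{nb}}+\sqrt{\frac L{2^\ell}}^{\,*}$\\\hline
$s$ public bits&$\sqrt{\frac L{nb_0}}+\frac1{\sqrt n}$&$\sqrt{\frac L{nb}}+\sqrt{\frac L{2^{\ell+s}}}^{\,*}$\\\hline
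Public&$\sqrt{\frac L{nb_0}}+\frac1{\sqrt n}$&$\sqrt{\frac L{nb}}$\\\hline
\end{tabular}
\caption{Order of the $\ell_\infty$ risk, capped at $1$, for $n\ge b_0L$ and $2^\ell\le k/2$. For the starred terms, the lower bound assumes $m=2^{\ell+s}\le k/2$ and is smaller by the factor $\sqrt{\ln(2+m/L)}$.}
\label{tab}
\end{table}

\paragraph{Organization.} Sections~\ref{sec:upper} and~\ref{sec:lower} establish the public-coin heavy hitter rate. Section~\ref{sec:dist} treats distribution estimation. Sections~\ref{sec:comm} and~\ref{sec:few} prove the lower and upper bounds for heavy hitters with limited public randomness.

\section{Local Hashing for Heavy Hitter Estimation}\label{sec:upper}

We use local hashing~\cite{BS,WBLJ}, with a new choice of the number of buckets. Fix an integer $B\ge2$ and put $\theta=(e^\eps-1)/(e^\eps+B-1)$. User $i$ has a function $h_i:[k]\to[B]$, chosen independently of the data and known to the referee. The user releases $Z_i$, which equals $h_i(X_i)$ with probability $\theta$ and is uniform on $[B]$ otherwise. This is $\eps$-LDP, and
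\begin{equation}\label{eq:theta}
\theta\ge\eps/3\ \text{ if $B=2$ and $\eps\le1$},\qquad \theta\ge1/3\ \text{ if $B\le e^\eps$},\qquad 1-\theta\le Be^{-\eps}.
\end{equation}
The referee outputs
\begin{equation}\label{eq:est}
\hat p(x)=\frac1{n\theta(1-1/B)}\sum_{i=1}^n\Big(\ind{Z_i=h_i(x)}-\frac1B\Big).
\end{equation}
We write the number of users with $Z_i=h_i(x)$ as $O_x+F_x$. Here $O_x$ counts those with $X_i=x$, and $F_x$ counts the rest, the false positives.

Let $\psi(\lambda)=e^\lambda-1-\lambda$. A sum $F$ of independent Bernoulli variables satisfies
\begin{equation}\label{eq:mgf}
\ln\EE e^{\pm\lambda(F-\EE F)}\le\psi(\lambda)\,\EE F\qquad(\lambda>0).
\end{equation}
We will also use $\psi(\ln(1+v))\le v^2/2$ for $v\ge0$.

\begin{lemma}\label{lem:max}
Let $(F_a)$ be at most $k^2$ random variables, each a sum of independent Bernoulli variables with $\EE F_a\le n\beta$. Then $\EE\max_a|F_a-\EE F_a|\le4n\varphi(1/\beta)$.
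\end{lemma}
\begin{proof}
By~\eqref{eq:mgf} and Jensen's inequality, the expectation is at most $(\ln(2k^2)+n\beta\psi(\lambda))/\lambda$. Take $\lambda=\ln(1+\sqrt{L/(n\beta)})$. The numerator is then at most $3L+L/2$.
\end{proof}

\begin{lemma}\label{lem:hash}
Suppose that $\varphi(b)\le1$, that $2\le B\le\max\{2,b\}$, and that $h_1,\dots,h_n$ are independent random functions. For a fixed dataset $X^n$, put
\[
\Delta=\max_x\Big|\frac1n\sum_{i:X_i\ne x}\Big(\Pr[h_i(x)=h_i(X_i)]-\frac1B\Big)\Big|,\qquad\beta=\frac1B+\Delta.
\]
The expected error of~\eqref{eq:est} on this dataset is $O\big(\Delta+\varphi(b)+\varphi(1/\beta)\big)$.
\end{lemma}
\begin{proof}
The $i$th summand in~\eqref{eq:est} has mean $\theta(\Pr[h_i(x)=h_i(X_i)]-1/B)$. So each coordinate has bias at most $2\Delta$, and $\EE F_x\le n\beta$. Also $\sum_x\operatorname{Var}O_x\le n(1-\theta)$, which gives $\EE\max_x|O_x-\EE O_x|\le\sqrt{n(1-\theta)}$. By Lemma~\ref{lem:max}, the expected error is at most
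\[
2\Delta+\frac2\theta\Big(\sqrt{\frac{1-\theta}n}+4\varphi(1/\beta)\Big).
\]
If $\eps\le1$, then $B=2$ and $\beta\le1$, and $\varphi(b)\le1$ implies $L\le n$. The second term is therefore $O(\eps^{-1}\sqrt{L/n})=O(\varphi(b))$.

If $\eps>1$, then $b>1$, so $B\le\min\{2b,e^\eps\}$. Hence $\theta\ge1/3$ and $1-\theta\le2be^{-\eps}\le2L/b$. By~\eqref{eq:phi}, $\sqrt{(1-\theta)/n}\le\sqrt2\,\varphi(b)$.
\end{proof}

\begin{theorem}\label{thm:upper}
For all $n,k,\eps,\ell$, we have $r(\ell,\infty)\lesssim R$. If $\ell\ge2\lceil\log k\rceil$, or if $\eps\le1$ and $\ell\ge\lceil\log k\rceil+1$, a symmetric private-coin scheme has risk $O(R)$.
\end{theorem}
\begin{proof}
The estimate $\hat p=0$ has error at most $1$. If $\varphi(b)\le1$, let $B$ be the largest power of two not exceeding $\max\{2,b\}$, so that $b/2\le B\le2^\ell$. Let the $h_i$ be independent uniformly random public functions. Then $\Delta=0$, and Lemma~\ref{lem:hash} gives risk $O(\varphi(b))$.

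Suppose that $2^\ell\ge k$ and $e^\eps>k$. Use randomized response, that is, take $B=k$ and let $h_i$ be the identity. Let $q$ be the empirical distribution of the $Z_i$. The error of $q$ is at most the fraction of altered symbols, whose mean is at most $1-\theta\le ke^{-\eps}$. Alternatively, use the unbiased estimate $(q(x)-(1-\theta)/k)/\theta$. Each $\be_{Z_i}$ has total variance at most $1-\theta^2$, so the expected $\ell_2$ error is at most $3\sqrt{2ke^{-\eps}/n}$. This proves the first claim.

Randomized response is symmetric and private-coin. If $b>k$, it applies and suffices, because $\sqrt{ke^{-\eps}/n}\le\sqrt{be^{-\eps}/n}\le\varphi(b)$. If $b\le k$, embed $[k]$ in the field with $2^{\lceil\log k\rceil}$ elements. Let $h_i(x)$ be the first $\log B$ bits of $a_ix$, where $a_i$ is a uniform field element that user $i$ draws and transmits. Again $\Delta=0$, and the message has $\lceil\log k\rceil+\log B$ bits.
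\end{proof}

\section{A Matching Lower Bound for Public-coin Schemes}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Unless $2k/3<2^\ell<k<e^\eps$, we have $r(\ell,\infty)\gtrsim R$.
\end{theorem}

We use three priors on datasets, with a parameter $0<\alpha\le1/2$ that depends only on $n,k,\eps,\ell$.
\begin{itemize}
\item Under $P_0$, the $X_i$ are i.i.d.\ uniform on $[k]$.
\item Under $P_1$, a symbol $J$ is drawn uniformly, and the $X_i$ are i.i.d.\ from $p_J=(1-\alpha)\mathbf 1/k+\alpha\be_J$.
\item Under $P_2$, the $X_i$ are i.i.d.\ uniform on $\{1,2\}$.
\end{itemize}
Fix a value of $U$, and hence channels $W_1,\dots,W_n$ and an estimator. Let $\rho_j$ be the expected heavy hitter error under $P_j$. The priors do not depend on $U$, so it suffices to prove $\rho_0+\rho_1+\rho_2\gtrsim R$ for each such value.

For a channel $W$, let $\mu(y)=\frac1k\sum_xW(x,y)$, and discard outputs with $\mu(y)=0$. Define
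\[
M=\sum_y\max_xW(x,y),\qquad\gamma=\sum_y\min_xW(x,y),\qquad\chi=\frac1k\sum_{x,y}\mu(y)\Big(\frac{W(x,y)}{\mu(y)}-1\Big)^2.
\]
Here $\ln M$ is the maximal leakage~\cite{IWK} and $\gamma$ is the Doeblin coefficient. For an $\ell$-bit $\eps$-LDP channel,
\begin{equation}\label{eq:channel}
1+\chi\le M\le\min\{2^\ell,e^\eps\gamma\},\qquad M\le\frac k{1+(k-1)e^{-\eps}},\qquad\chi\le(e^\eps-1)^2.
\end{equation}
The first inequality follows from $1+\chi=\sum_y\big(\sum_xW(x,y)^2\big)/\big(\sum_xW(x,y)\big)$. The bound $M\le2^\ell$ is immediate, and the others follow by applying the LDP condition to each column. We write $\bar M,\bar\gamma,\bar\chi$ for the averages over the users. Since $\gamma\le1$, and $(e^\eps-1)^2\le3\eps^2$ for $\eps\le1$, we always have $\bar\chi\le3b_0$.

The first lemma uses the decomposition known as the privacy blanket~\cite{BBGN}.

\begin{lemma}[Erasures]\label{lem:erase}
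$\rho_2\ge\frac15\min\{\bar\gamma,\sqrt{\bar\gamma/n}\}$.
\end{lemma}
\begin{proof}
We can realize $W_i$ so that with probability $\gamma_i$, independently of the input, the output is drawn from $\min_xW_i(x,\cdot)/\gamma_i$. Call such a user erased. Let $T$ be the number of erased users, and let $\nu=\EE T=n\bar\gamma$.

Tell the referee which users are erased and the inputs of all the others. The count of symbol $1$ is then a known number plus a $\mathrm{Bin}(T,1/2)$ variable. The best guess is the median $T/2$.

H\"older's inequality gives $\EE\sqrt V\ge(\EE V)^{3/2}/(\EE V^2)^{1/2}$ for $V\ge0$. Applied to the square of a sum of $T$ random signs, it shows that the guess errs by at least $\sqrt{T/12}$ on average. Applied to $T$, for which $\EE T^2\le\nu+\nu^2$, it gives $n\rho_2\ge\nu/\sqrt{12(1+\nu)}\ge\frac15\min\{\nu,\sqrt\nu\}$.
\end{proof}

A lower bound for estimating a distribution need not apply to the empirical frequencies, since the two differ by the sampling error. The next lemma shows that a heavy hitter scheme pays this error anyway, unless its channels are nearly lossless. Let $\sigma_1,\dots,\sigma_n$ be independent uniform signs, and put
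\[
G=\EE_{P_0}\Big\|\sum_i\sigma_i\be_{X_i}\Big\|.
\]
By Jensen's inequality, deleting terms from such a sum cannot increase its expected norm. In particular, $G\ge1$.

\begin{lemma}[Resampling]\label{lem:resample}
$\rho_0\ge(1-\bar M/k)\,G/(8n)$.
\end{lemma}
\begin{proof}
Work under $P_0$. Let $X_i'$ be a fresh sample from the posterior of $X_i$ given $Y_i$. Then $((X_i')_i,Y^n)$ has the same law as $(X^n,Y^n)$. The pairs $(X_i,X_i')$ are independent, and each is exchangeable. So the triangle inequality gives
\[
2n\rho_0\ge\EE\Big\|\sum_i(\be_{X_i}-\be_{X_i'})\Big\|=\EE\Big\|\sum_i\sigma_i(\be_{X_i}-\be_{X_i'})\Big\|.
\]
Let $A$ be an independent uniformly random subset of $[k]$, and let $\xi_i=\ind{X_i\in A,\ X_i'\notin A}$. Delete the terms with $\xi_i=0$, and then the coordinates outside $A$. This leaves the lower bound $\EE\|\sum_i\sigma_i\xi_i\be_{X_i}\|$.

Put $a_i(x)=\Pr[X_i'\ne x\mid X_i=x]$. Given $X^n$ and the signs, $\xi_i$ has mean $a_i(X_i)/4$. By Jensen's inequality,
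\[
8n\rho_0\ge\Phi(a):=\EE\Big\|\sum_i\sigma_ia_i(X_i)\be_{X_i}\Big\|.
\]
The function $\Phi$ is convex on $\RR^{n\times k}$, and it is invariant under permutations of the users and of the symbols. Averaging over these permutations gives $\Phi(a)\ge\bar aG$, where $\bar a=\frac1n\sum_i\Pr[X_i\ne X_i']$ is the average entry of $a$. Finally,
\[
\Pr[X_i=X_i']\le\EE\max_x\Pr[X_i=x\mid Y_i]=M_i/k.\qedhere
\]
\end{proof}

Planting a random heavy symbol is the approach of~\cite{BS,CG}. We need an information bound that remains sharp when $\alpha\chi$ is large.

\begin{lemma}[Planting]\label{lem:plant}
If $\EE_{P_1}\|\hat p-p_J\|\le\alpha/20$, then $L\le6n\alpha\ln(1+\alpha\bar\chi)$.
\end{lemma}
\begin{proof}
By Markov's inequality, $J$ is the largest coordinate of $\hat p$ with probability at least $0.9$. Fano's inequality, in nats, gives $I(J;Y^n)\ge0.9L-0.33\ge L/3$.

Consider one user, with channel $W$, and put $z_j(y)=W(j,y)/\mu(y)-1\ge-1$. Given $J=j$, the message has law $\mu\cdot(1+\alpha z_j)$, and its unconditional law is $\mu$. Bounding relative entropy by the $\chi^2$ divergence gives $I(J;Y)\le\alpha^2\chi$. Since $\sum_y\mu(y)\ln(1+\alpha z_j(y))\le0$, we also have
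\[
I(J;Y)\le\frac\alpha k\sum_{j,y}\big(W(j,y)-\mu(y)\big)\ln(1+\alpha z_j(y))\le\alpha\ln(1+\alpha\chi)+\alpha\ln2 .
\]
The last step uses Jensen's inequality with $\frac1k\sum_{j,y}W(j,y)z_j(y)=\chi$, and the bound $1+\alpha z_j\ge1/2$.

Use the first estimate when $\alpha\chi\le1$ and the second otherwise. In both cases $I(J;Y)\le2\alpha\ln(1+\alpha\chi)$. The messages are independent given $J$, so by concavity $I(J;Y^n)\le\sum_iI(J;Y_i)\le2n\alpha\ln(1+\alpha\bar\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose first that $\bar M>2k/3$. By~\eqref{eq:channel}, $e^\eps>k$ and $2^\ell>2k/3$, so the hypothesis gives $2^\ell\ge k$. Also $\bar\gamma\ge\frac23ke^{-\eps}$, and Lemma~\ref{lem:erase} gives $\rho_2\gtrsim R$.

Now let $\bar M\le2k/3$. Put $\alpha=\min\{1,\varphi(b)\}/25$, and suppose for a contradiction that $\rho:=\rho_0+\rho_1+\rho_2\le10^{-5}\alpha$. Lemma~\ref{lem:resample} gives
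\begin{equation}\label{eq:G}
1\le G\le24n\rho_0.
\end{equation}
Together with Lemma~\ref{lem:erase}, this yields
\begin{equation}\label{eq:gamma}
\bar\gamma\le\max\{5\rho,25n\rho^2\}\le120n\rho^2\le n\alpha^2.
\end{equation}

A dataset from $P_1$ is obtained from one from $P_0$ by replacing each entry with $J$ with probability $\alpha$. Symmetrize, and treat the replaced and the retained entries separately, to get
\[
\EE_{P_1}\Big\|\frac1n\sum_i\be_{X_i}-p_J\Big\|\le\frac2n\EE_{P_1}\Big\|\sum_i\sigma_i\be_{X_i}\Big\|\le\frac2n\big(\sqrt{n\alpha}+G\big).
\]
By~\eqref{eq:G}, $\EE_{P_1}\|\hat p-p_J\|\le48\rho+10\sqrt{\alpha\rho}\le\alpha/20$. So Lemma~\ref{lem:plant} applies.

Let $v=\sqrt{bL/n}$. By~\eqref{eq:phi}, $\alpha b\le v(1+v)/25$. If $b=b_0$, then $\alpha\bar\chi\le3\alpha b\le v(1+v)$. Otherwise $e^\eps=b^2/L$, and~\eqref{eq:channel} and~\eqref{eq:gamma} give
\[
\alpha\bar\chi\le e^\eps n\alpha^3=(\alpha b)^3/v^2\le v(1+v)^3.
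\]
In both cases $1+\alpha\bar\chi\le(1+v)^4$. Therefore
\begin{equation}\label{eq:contra}
L\le6n\alpha\ln(1+\alpha\bar\chi)\le24n\alpha\ln(1+v)\le\tfrac{24}{25}L,
\end{equation}
which is impossible. Hence $\rho>10^{-5}\alpha\gtrsim R$.
\end{proof}

\section{Private-coin Distribution Estimation in All Regimes}\label{sec:dist}

As in the one-bit scheme of~\cite{AS}, we give each user a fixed partition of the alphabet. One choice of partitions must work for every $p$. When $n$ is small, we ensure this with a weighted form of the usual union bound for list recovery of random codes.

\begin{theorem}\label{thm:dist}
For all $n,k,\eps,\ell$,
\[
r_{\rm D}(\ell,0)\asymp r_{\rm D}(\ell,\infty)\asymp\min\{1,\ \varphi(b_0)+n^{-1/2}\}.
\]
\end{theorem}
\begin{proof}
\emph{Lower bound.} Estimating a Bernoulli mean costs $\Omega(n^{-1/2})$ even without constraints. Next take $\alpha=\min\{1,\varphi(b_0)\}/25$ and $v=\sqrt{b_0L/n}$. For each value of $U$ we have $\alpha\bar\chi\le3\alpha b_0\le v(1+v)$. If $\EE_{P_1}\|\hat p-p_J\|\le\alpha/20$, then Lemma~\ref{lem:plant} gives the contradiction~\eqref{eq:contra}. So $r_{\rm D}(\ell,\infty)\ge\alpha/20$.

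\emph{Upper bound.} We may assume $\varphi(b_0)\le1$. We may also assume $b_0\le k$, since otherwise randomized response has risk $O(n^{-1/2})$. Let $B\le k$ be the largest power of two not exceeding $\max\{2,b_0\}$. Draw $h_1,\dots,h_n$ uniformly at random. By Lemma~\ref{lem:max} and Markov's inequality, with probability at least $3/4$,
\begin{equation}\label{eq:pairs}
\big|\#\{i:h_i(x)=h_i(x')\}-n/B\big|\le T_0:=16n\varphi(B)\qquad\text{for all }x\ne x'.
\end{equation}
Fix such functions and use the estimator~\eqref{eq:est}. For every $p$, its bias is at most $2T_0/n$. Moreover, $\sum_x\operatorname{Var}O_x\le n$ and $\EE F_x\le n/B+T_0$. Hence
\begin{equation}\label{eq:dist}
\EE\|\hat p-p\|\le\frac{2T_0}n+\frac2{n\theta}\Big(\sqrt n+\EE\max_x|F_x-\EE F_x|\Big).
\end{equation}
By Lemma~\ref{lem:max} and~\eqref{eq:phi}, the last expectation is $O(T_0+L)$. This is enough when $\eps\le1$, because then $B=2$ and $L\le n$. It is also enough when $\eps>1$ and $\sqrt{BL/n}<e$, because then $L\lesssim T_0$.

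It remains to treat $\eps>1$ and $v:=\sqrt{BL/n}\ge e$. Put $\lambda_0=\lfloor\ln v\rfloor$ and
\[
T=T_0+L/\lambda_0+\sqrt n\lesssim n\varphi(b_0)+\sqrt n.
\]
Since $n/B=L/v^2\le L/\lambda_0$, we have $\EE F_x\le T$. By~\eqref{eq:dist}, it suffices to choose the $h_i$ so that $\EE\max_xF_x\lesssim T$ for every $p$.

For $\lambda\in\{1,\dots,\lambda_0\}$, let $a_\lambda=\lceil ne^\lambda\rceil$. We claim that random $h_i$ have the following property with probability at least $3/4$. For every such $\lambda$ and all distributions $w_1,\dots,w_n$ on $[B]$, fewer than $na_\lambda$ symbols $x$ satisfy
\begin{equation}\label{eq:bad}
\sum_i\ln\big(1+(e^\lambda-1)w_i(h_i(x))\big)>1+6\lambda L/\lambda_0.
\end{equation}

To prove the claim, round the $w_i$ down to multiples of $1/a_\lambda$. This lowers the sum by at most $1$, and there are at most $(B+1)^{na_\lambda}\le k^{2na_\lambda}$ possible results. Fix one, and let $S_x$ be the rounded sum. For $w\in[0,1]$, convexity gives $(1+(e^\lambda-1)w)^{\lambda_0/\lambda}\le1+(e^{\lambda_0}-1)w$. Therefore
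\[
\EE e^{\lambda_0S_x/\lambda}\le(1+v/B)^n\le e^{L/v}\le k.
\]
So the events $\{S_x>6\lambda L/\lambda_0\}$ have probability at most $k^{-5}$, and they are independent over $x$. The probability that at least $na_\lambda$ of them occur is at most $k^{-4na_\lambda}$. The total failure probability is at most $\sum_\lambda k^{-2na_\lambda}<1/4$, which proves the claim.

Fix $h_1,\dots,h_n$ with this property and~\eqref{eq:pairs}. Given $p$, let $w_i$ be the law of $Z_i$. Then the left side of~\eqref{eq:bad} is an upper bound on $\ln\EE e^{\lambda F_x}$. Let $\lambda(x)$ be the largest $\lambda\in\{1,\dots,\lambda_0\}$ with $\ln\EE e^{\lambda F_x}\le1+6\lambda T$. It exists because $\ln\EE e^{F_x}\le(e-1)T$.

If $\lambda(x)=\lambda<\lambda_0$, then $x$ satisfies~\eqref{eq:bad} for $\lambda+1$. So there are at most $na_{\lambda+1}\le6n^2e^\lambda$ such symbols. For $t\ge T+1$, Markov's inequality gives
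\[
\Pr\big[\max_xF_x\ge1+6T+t\big]\le\sum_xe^{-\lambda(x)t}\le\sum_{\lambda\ge1}6n^2e^{-\lambda(t-1)}+ke^{-\lambda_0t}\le(26n^2+e^T)e^{-t}.
\]
Integrating, $\EE\max_xF_x\lesssim T+\ln n\lesssim T$.
\end{proof}

\section{Communication Lower Bounds with Few Public Coins}\label{sec:comm}

Acharya and Sun proved~\eqref{eq:old} by choosing, for each user, two input distributions on $2^\ell+1$ symbols that produce the same output. We choose the best such pair on the whole alphabet. By duality, its quality is the distance of a basis vector from a subspace of small dimension.

\begin{theorem}\label{thm:comm}
Let $m=2^{\ell+s}\le k/2$. For every $n\ge1$, even without the privacy constraint,
\[
r(\ell,s)\gtrsim\min\Big\{1,\sqrt{\frac L{m\ln(2+m/L)}}\Big\}\gtrsim\frac1{\sqrt m}.
\]
\end{theorem}

For a subspace $V\subseteq\RR^k$, let $\delta_V(x)=\min_{f\in V}\|\be_x-f\|$ and $\bar\delta_V=\frac1k\sum_x\delta_V(x)$. The next lemma is an averaged form of Alon's rank bound~\cite{Alon}, and we follow his proof. Nelson, Nguyen and Woodruff~\cite{NNW} relate the same bound to deterministic sketches for point queries.

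\begin{lemma}\label{lem:rank}
If $\mathbf 1\in V$, $\dim V\le m$ and $2\le m\le k/2$, then $\bar\delta_V^{\,2}\gtrsim\min\{1,L/(m\Lambda)\}$, where $\Lambda=\ln(2+m/L)$.
\end{lemma}
\begin{proof}
Let $f_x\in V$ be closest to $\be_x$. Since $\mathbf 1/2\in V$, we have $\delta_V(x)\le1/2$ and so $f_x(x)\ge1/2$. There are $K\ge3k/4$ symbols with $\delta_V(x)\le4\bar\delta_V$. On these symbols, form the matrix $A(x,x')=f_x(x')/f_x(x)$. It has rank at most $m$ and unit diagonal. Its other entries are at most $a:=8\bar\delta_V$ in absolute value.

The entrywise $t$th power of $A$ has rank at most $D=\binom{m+t-1}t\le(e(1+m/t))^t$. The squared trace of a real matrix is at most its rank times its squared Frobenius norm, so $K^2\le D(K+K^2a^{2t})$. If $D\le k/2$, this gives $a^{2t}\ge1/(3D)$, and hence
\[
a^2\ge\frac t{3e(m+t)}.
\]
Take $\tau=L/(16\Lambda)$ and $t=\max\{1,\lfloor\tau\rfloor\}\ge\tau/2$. It remains to check that $D\le k/2$. If $t=1$, then $D=m$. Otherwise $t\le\tau$. The function $t(1+\ln(1+m/t))$ is increasing and $\Lambda\ge\ln2$, so
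\[
\ln D\le\tau\big(1+\Lambda+\ln(1+16\Lambda)\big)\le\frac L{16}\Big(\frac1\Lambda+1+\frac4{\sqrt\Lambda}\Big)\le\frac L2.
\]
Thus $D\le\sqrt k\le k/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Consider a scheme with finite worst-case risk $\rho$. Let $V_i$ be the span of the columns $W_{i,u}(\cdot,y)$, over all $u$ and $y$. It contains $\mathbf 1$ and has dimension at most $m$.

Fix a symbol $x$. By duality, $\delta_{V_i}(x)=\max\{g(x):g\perp V_i,\ \|g\|_1\le1\}$. Since $V_i\ne\RR^k$, we can choose a maximizer $g_i$ with $\|g_i\|_1=1$. Its entries sum to zero, so $p_i=2g_i^+$ and $p_i'=2g_i^-$ are distributions. They produce the same output under every $W_{i,u}$, and $p_i(x)-p_i'(x)=2\delta_{V_i}(x)$.

Thus $(U,Y^n)$ has the same law under the priors $\prod_ip_i$ and $\prod_ip_i'$, and so $\EE\hat p(x)$ is the same under both. The expected frequencies of $x$ differ by $\frac2n\sum_i\delta_{V_i}(x)$, and each is within $\rho$ of $\EE\hat p(x)$. Hence $\rho\ge\frac1n\sum_i\delta_{V_i}(x)$. Averaging over $x$,
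\begin{equation}\label{eq:width}
\rho\ge\frac1n\sum_i\bar\delta_{V_i}.
\end{equation}
Lemma~\ref{lem:rank} gives the first inequality of the theorem. The second holds because $\ln(2+m/L)\lesssim L$.
\end{proof}

\section{Heavy Hitter Schemes with Few Public Coins}\label{sec:few}

We now restrict each user to a short table of hash functions, indexed partly by the public coin and partly by a private coin that the user transmits. The table is chosen at random, in the manner of Newman~\cite{Newman}. For $\eps\le1$ and $s=0$, part (a) below is implicit in the random projection used by Bassily and Smith~\cite{BS}. Part (b) uses a Reed--Solomon code concatenated with a Hadamard code, as in~\cite{AGHP}.

\begin{theorem}\label{thm:few}
Let $m=2^{\ell+s}$, with $s$ finite.
\begin{enumerate}
\item[(a)] $r(\ell,s)\lesssim R+\sqrt{L/m}+L/n$. The last term can be omitted if $\eps\le1$ or $n\ge bL$.
\item[(b)] If $\eps\le1$ and $s=0$, then $r(\ell,0)\lesssim R+L/(\sqrt m\ln m)$.
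\end{enumerate}
\end{theorem}
\begin{proof}
The zero estimate and randomized response use no public coins, so we may assume $R=\varphi(b)\le1$.

(a) We may also assume $m\ge L$. Let $B$ be the largest power of two not exceeding $\max\{2,\min\{b,\sqrt{m/L}\}\}$, and put $Q=2^\ell/B$ and $S=2^s$. Consider a table of functions $h_{u,i,j}:[k]\to[B]$, indexed by $[S]\times[n]\times[Q]$. The public coin $U$ is uniform on $[S]$. User $i$ draws $j$ uniformly from $[Q]$, sets $h_i=h_{U,i,j}$, and sends the $\ell$-bit message $(j,Z_i)$.

Let $\Delta(u,X^n)$ be the quantity in Lemma~\ref{lem:hash}, given $U=u$. By that lemma and~\eqref{eq:phi}, the expected error on $X^n$ is
\begin{equation}\label{eq:few}
O\Big(\bar\Delta(X^n)+\varphi(b)+\frac Ln+\sqrt{\frac L{nB}}\Big),\qquad\text{where }\bar\Delta(X^n)=\frac1S\sum_u\Delta(u,X^n).
\end{equation}

Draw the table uniformly at random. For a fixed dataset, $nQ\Delta(u,X^n)$ is the largest absolute value of $k$ centered sums, each of at most $nQ$ independent $\mathrm{Bernoulli}(1/B)$ variables. These maxima are independent over $u$. By~\eqref{eq:mgf}, for any $\lambda>0$,
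\[
\EE\sum_{X^n}\exp\big(\lambda nQS\,\bar\Delta(X^n)\big)\le k^n\Big(2k\,e^{nQ\psi(\lambda)/B}\Big)^S.
\]
Put $\eta=BL/m+2L/n$ and $\lambda=\ln(1+\sqrt{\eta B})$. Fix a table for which the sum is at most its mean. Since $QS=m/B$, every dataset then satisfies
\[
\bar\Delta(X^n)\le\frac{\eta+\psi(\lambda)/B}\lambda\le\frac32\Big(\eta+\sqrt{\frac\eta B}\Big)\lesssim\sqrt{\frac Lm}+\frac Ln+\sqrt{\frac L{nB}},
\]
where the last step uses $B\le2\sqrt{m/L}$. As $B\ge\frac12\min\{b,\sqrt{m/L}\}$, we also have
\[
\sqrt{\frac L{nB}}\lesssim\varphi(b)+\Big(\frac Ln\sqrt{\frac Lm}\Big)^{1/2}\le\varphi(b)+\frac Ln+\sqrt{\frac Lm}.
\]
Substituting in~\eqref{eq:few} proves the bound. If $n\ge bL$, then $L/n\le\varphi(b)$. If $\eps\le1$, then $\varphi(b)\le1$ already implies $n\ge bL$.

(b) The claim is trivial for $\ell\le2$. Otherwise let $q=2^{\lfloor(\ell-1)/2\rfloor}$. Assign to the symbols distinct polynomials $f_x\in\FF_q[t]$ of degree less than $\lceil L/\ln q\rceil$, and identify $\FF_q$ with $\FF_2^{\log q}$. User $i$ draws $a,w\in\FF_q$ uniformly, sets $h_i(x)=\langle f_x(a),w\rangle\in\FF_2$, and sends $(a,w,Z_i)$. There are $2q^2\le m$ possible messages. For $x\ne x'$,
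\[
\Pr[h_i(x)=h_i(x')]-\frac12=\frac12\Pr[f_x(a)=f_{x'}(a)]\in\Big[0,\frac L{2q\ln q}\Big].
\]
So $\Delta\lesssim L/(\sqrt m\ln m)$. Apply Lemma~\ref{lem:hash} with $B=2$, noting that $1/\beta\ge1\ge b$.
\end{proof}

\begin{corollary}\label{cor:bits}
Let $\eps\le1$ and $N=n\eps^2$, and fix $a\ge1$.
\begin{enumerate}
\item[(a)] If $k^{1/a}\le2^\ell\le k/2$, then $r(\ell,0)=\Theta_a\big(\min\{1,\sqrt{L/N}\}+2^{-\ell/2}\big)$.
\item[(b)] Let $C$ be a sufficiently large constant, and let $\ell^*$ be the least $\ell$ with $r(\ell,0)\le C\sqrt{L/N}$. Suppose that $N/L$ exceeds a suitable constant depending only on $C$. Then
\[
\log\min\Big\{k,\frac N{\ln(N/L)}\Big\}-O_C(1)\le\ell^*\le\log\min\{k,N\}+O(1).
\]
If also $k\le N^a$, then $\ell^*=\log\min\{k,N/\ln N\}+O_{a,C}(1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $\eps\le1$ we have $R\asymp\min\{1,\sqrt{L/N}\}$. Part (a) follows from Theorems~\ref{thm:lower}, \ref{thm:comm} and~\ref{thm:few}(b).

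For (b), let $m=2^{\ell^*}$. The lower bound is clear unless $m\le\min\{k/2,N\}$. In that case, since $C\sqrt{L/N}$ is small, Theorem~\ref{thm:comm} gives $m\ln(2+N/L)\ge m\ln(2+m/L)\gtrsim N/C^2$, as required. The upper bound follows from Theorems~\ref{thm:upper} and~\ref{thm:few}(a).

If $k\le N^a$, then any power of two $m\ge4aN/\ln N$ satisfies $m\ge\sqrt N$, and so $m\ln^2m\ge NL$. Theorem~\ref{thm:few}(b) then gives risk $O(\sqrt{L/N})$. This matches the lower bound, because $\ln(N/L)\lesssim\ln N$.
\end{proof}

We end by locating the remaining gap. Let $\omega(k,m)$ be the least entrywise distance from the $k\times k$ identity to a real matrix of rank at most $m$.

\begin{proposition}\label{prop:gap}
Fix $k$, $\eps$ and $m=2^\ell$. Then $r(\ell,0)\ge\frac12\omega(\lceil k/2\rceil,m)$ for every $n$, and $\limsup_{n\to\infty}r(\ell,0)\le\omega(k,m-1)$.
\end{proposition}
\begin{proof}
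The first bound is trivial if $m>k/2$. Otherwise, by~\eqref{eq:width}, a scheme with risk $\rho$ has a user with $\bar\delta_{V_i}\le\rho$. At least half of the symbols then have $\delta_{V_i}(x)\le2\rho$. Their best approximations in $V_i$, restricted to these symbols, give the required matrix.

Conversely, let $A$ attain $\omega(k,m-1)$. Let $f_1,\dots,f_{m-1}$ span its row space, and put $f_m=-\sum_{y<m}f_y$. For small $\eta>0$, $W(x,y)=1/m+\eta f_y(x)$ is an $\eps$-LDP channel. The span of its columns contains $\mathbf 1$ and every $f_y$, so row $x$ of $A$ equals $\sum_yg_x(y)W(\cdot,y)$ for some function $g_x$. The estimate $\hat p(x)=\frac1n\sum_ig_x(Y_i)$ has bias at most $\omega(k,m-1)$. Its variance tends to zero uniformly over datasets.
\end{proof}

A formula for the private-coin heavy hitter risk that is sharp for all parameters would therefore decide whether the logarithmic loss in Alon's bound is necessary. That question remains open~\cite{Milo}, as does the corresponding one for balanced binary codes~\cite{HMZ}.

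\begin{thebibliography}{99}\small

\bibitem{AS} J.~Acharya and Z.~Sun, ``Communication complexity in locally private distribution estimation and heavy hitters,'' in \emph{ICML}, 2019. arXiv:1905.11888.

\bibitem{ASZ} J.~Acharya, Z.~Sun, and H.~Zhang, ``Hadamard response: Estimating distributions privately, efficiently, and with little communication,'' in \emph{AISTATS}, 2019.

\bibitem{Alon} N.~Alon, ``Perturbed identity matrices have high rank: Proof and applications,'' \emph{Combinatorics, Probability and Computing}, vol.~18, pp.~3--15, 2009.

\bibitem{AGHP} N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta, ``Simple constructions of almost $k$-wise independent random variables,'' \emph{Random Structures \& Algorithms}, vol.~3, 1992.

\bibitem{BBGN} B.~Balle, J.~Bell, A.~Gasc\'on, and K.~Nissim, ``The privacy blanket of the shuffle model,'' in \emph{CRYPTO}, 2019.

\bibitem{BS} R.~Bassily and A.~Smith, ``Local, private, efficient protocols for succinct histograms,'' in \emph{STOC}, 2015.

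\bibitem{CG} C.~L. Canonne and A.~Gentle, ``Locally private histograms in all privacy regimes,'' arXiv:2408.04888, 2024.

\bibitem{CKO} W.-N. Chen, P.~Kairouz, and A.~\"Ozg\"ur, ``Breaking the communication-privacy-accuracy trilemma,'' in \emph{NeurIPS}, 2020.

\bibitem{HMZ} J.-T. Hsieh, S.~Mohanty, and R.~Y. Zhang, ``Explicit almost-optimal $\eps$-balanced codes via free expander walks,'' arXiv:2601.12606, 2026.

\bibitem{HQYC} Z.~Huang, Y.~Qiu, K.~Yi, and G.~Cormode, ``Frequency estimation under multiparty differential privacy: One-shot and streaming,'' arXiv:2104.01808, 2021.

\bibitem{IWK} I.~Issa, A.~B. Wagner, and S.~Kamath, ``An operational approach to information leakage,'' \emph{IEEE Transactions on Information Theory}, vol.~66, 2020.

\bibitem{Milo} T.~Milo, ``Perturbed triangular matrices have high rank: Proof and applications,'' arXiv:2612.14876, 2026.

\bibitem{NTL} S.-H. Nam, V.~Y.~F. Tan, and S.-H. Lee, ``Optimal private discrete distribution estimation with one-bit communication,'' arXiv:2310.11005, 2023.

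\bibitem{NNW} J.~Nelson, H.~L. Nguyen, and D.~P. Woodruff, ``On deterministic sketching and streaming for sparse recovery and norm estimation,'' \emph{Linear Algebra and its Applications}, vol.~441, 2014.

\bibitem{Newman} I.~Newman, ``Private vs.\ common random bits in communication complexity,'' \emph{Information Processing Letters}, vol.~39, 1991.

\bibitem{WBLJ} T.~Wang, J.~Blocki, N.~Li, and S.~Jha, ``Locally differentially private protocols for frequency estimation,'' in \emph{USENIX Security}, 2017.

\bibitem{Warner} S.~L. Warner, ``Randomized response: A survey technique for eliminating evasive answer bias,'' \emph{Journal of the American Statistical Association}, vol.~60, 1965.

\end{thebibliography}
\end{document}
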